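\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cov}{\mathrm{C}}
\newcommand{\tur}{\mathrm{T}}
\newcommand{\expect}{\mathrm{E}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trace}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title[Subspace Coverings and Tur\'an Densities]{Asymptotically Exact
  Bounds for Subspace Coverings and Tur\'an Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 05B40, 05B25, 51E20; Secondary 05D05, 51E21, 94B75}
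\keywords{Galois geometry, $q$-covering design, $q$-Tur\'an design,
  blocking set, Gabidulin code}

\begin{document}

\begin{abstract}
  The covering number $\cov_q(v,k,t)$ is the least number of
  $k$-dimensional subspaces of $\F_q^v$ that together contain every
  $t$-dimensional subspace. Its determination is equivalent to
  Tur\'an's problem for vector spaces. We prove an asymptotic formula
  for $\cov_q(v,k,t)$ that holds whenever $v-t\to\infty$, uniformly in
  all parameters. For fixed $q$ it follows that the counting bound is
  asymptotically attained if and only if $v-k\to\infty$. Blackburn and
  Etzion had shown that it is attained for fixed $k$. We also prove
  the $q$-analogue of de Caen's bound for the Tur\'an densities
  $\tau_q(s,r)$ and show that it is asymptotically exact for
  $s\to\infty$, uniformly in $r$. Finally, we determine the excess of
  $\cov_q(v,k,t)$ over the Beutelspacher--Ueberberg bound up to an
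  absolute constant factor, for all $q,v,k,t$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power and $V$ a vector space of dimension $v$ over
$\F_q$. Subspaces of dimension $k$ are called \emph{$k$-subspaces}, and
we use the language of the projective geometry $\PG(V)$. Thus
$1$-subspaces are points, and two subspaces are disjoint if they share
no point. The number of $k$-subspaces is $\gauss{v}{k}$, and we write
$[v]=(q^v-1)/(q-1)$ for the number of points.

A classical topic of Galois Geometry, which goes back to Bose and
Burton \cite{bose-burton}, is the search for small sets of subspaces
that are incident with all subspaces of some other dimension. The same
question arises in subspace coding as the covering counterpart of the
packing problem for constant-dimension codes \cite{etzion-vardy}.

\begin{definition}
  Let $0\leq t\leq k\leq v$. A \emph{$(v,k,t)_q$ covering} is a set of
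  $k$-subspaces of $V$, called \emph{blocks}, such that every
  $t$-subspace lies in a block. The minimum number of blocks is denoted
  by $\cov_q(v,k,t)$. Dually, for $r\leq s\leq v$ the \emph{Tur\'an
    number} $\tur_q(v,s,r)$ is the minimum size of a set of
  $r$-subspaces such that every $s$-subspace contains one of them.
\end{definition}

Passing to orthogonal complements gives
$\tur_q(v,s,r)=\cov_q(v,v-r,v-s)$, so there is only one problem.

\begin{problem}[Covering Problem for Subspaces]
  For $0<t<k<v$ determine $\cov_q(v,k,t)$, exactly or asymptotically.
  In particular, determine the \emph{Tur\'an densities}
  $\tau_q(s,r)=\lim_{v\to\infty}\tur_q(v,s,r)/\gauss{v}{r}$.
\end{problem}

Throughout the paper we put
\[
  a=k-t\geq1,\qquad b=v-k\geq1,\qquad Q=q^b.
\]
Two lower bounds for $\cov_q(v,k,t)$ are well known: the
\emph{counting bound} $L_t$ and the bound $G_t$ of Beutelspacher and
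Ueberberg \cite{beutelspacher-ueberberg}, where
\begin{equation}\label{eq:LG}
  L_t=\frac{\gauss{v}{t}}{\gauss{k}{t}}
  =Q^t\prod_{i=1}^t\frac{1-q^{-a-b-i}}{1-q^{-a-i}},
  \qquad G_t=1+Q+\dots+Q^t.
\end{equation}

Exact values are known for $t=1$ \cite{beutelspacher79} and for
$v\geq(t+1)b$, where $G_t$ is attained
\cite{bose-burton,beutelspacher-ueberberg}. For $b=2$, Eisfeld and
Metsch \cite{eisfeld-metsch} settled the next case $v=2t+1$, and Metsch
\cite{metsch04} settled further cases for large $q$. Constructions and
tables for small parameters, partly based on lifted MRD codes, can be
found in \cite{etzion-vardy,etzion14,pavese,kovacs-nagy-szabo}. For
\emph{fixed} $q,k,t$, Blackburn and Etzion \cite{blackburn-etzion}
proved $\cov_q(v,k,t)\sim L_t$ as $v\to\infty$, and Keevash, Sah and
Sawhney \cite{kss} proved equality for all large $v$ that satisfy the
divisibility conditions. Neither theorem applies to the Tur\'an
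densities, for which $k\to\infty$. There the general bounds differ by a
constant factor: the standard estimates are
$1/\gauss{s}{r}\leq\tau_q(s,r)\leq q^{-r(s-r)}$, and their ratio comes
arbitrarily close to $\prod_{i\geq1}(1-q^{-i})^{-1}$, which is
$3.46\ldots$ for $q=2$.

Our aim is to close this gap. We show in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:main}
  \cov_q(v,k,t)=\Bigl(1+O\bigl(q^{-\lfloor\sqrt{(k-t)(v-t)/6}\rfloor}\bigr)\Bigr)
  \cdot\frac{1-Q^{-t-1}}{1-Q^{-1}}\cdot
  \frac{\gauss{v}{t}}{\gauss{k}{t}}
\end{equation}
for all $q,v,k,t$, with an absolute implied constant. This solves the
asymptotic covering problem whenever $v-t\to\infty$. In particular,
\[
  \tau_q(s,r)\sim\frac{1}{q^{s-r}\gauss{s-1}{r-1}}
  \qquad\text{for $s\to\infty$, uniformly in $q$ and $r<s$.}
\]
The right-hand side is the $q$-analogue of de Caen's lower bound
$1/\binom{s-1}{r-1}$ for hypergraphs \cite{decaen}.\footnote{For
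  hypergraphs with $s=r+1$, it was shown only recently, by Pikhurko
  \cite{pikhurko}, that de Caen's bound has the right order of
  magnitude.} We also prove that $\cov_q(v,k,t)-G_t$ has order exactly
$Q^tq^{-a-1}$ whenever $v<(t+1)b$ (Theorem~\ref{thm:largea}).

The method is taken from the work of Honold, Kiermaier and Kurz
\cite{hkk} on the packing problem for mixed-dimension codes. They cut a
lifted Gabidulin code down to a hyperplane. This produces codewords of
different dimensions, which they count by means of the exact cover
property and the self-duality of the code. Their bounds in the opposite
direction come from the second binomial moment of the point degrees. We
use both ideas. A section of a lifted Gabidulin code is still an exact
cover, although by blocks of mixed dimension. By alternately lifting and
taking sections we can make the blocks of the wrong dimension as rare as
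we like. For the lower bounds we follow the second moment of the degrees
through a sequence of shortenings.

Section~\ref{sec:prelim} develops these tools.
Section~\ref{sec:general} contains the results for general parameters,
and Section~\ref{sec:special} gives an explicit version of one
construction together with some binary examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Properties of the Numbers $\cov_q(v,k,t)$}

It is convenient to regard $q,a,b$ as fixed and to let $t$ vary.
Accordingly we write $C_t=\cov_q(t+a+b,t+a,t)$, in line with the
notation $L_t,G_t$. By \eqref{eq:LG}, the quotient $L_t/Q^t$ is at least
$1$ and increases with $t$. Since $\prod_{i\geq1}(1-2^{-i})>1/4$, the
product formula for Gaussian binomial coefficients gives
\begin{equation}\label{eq:gauss}
  \gauss{m+n}{m}<4q^{mn},\qquad \gauss{k+j}{t}\geq q^{tj}\gauss{k}{t}.
\end{equation}

The following facts are known; cf.\ \cite{etzion-vardy}. We include the
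short proofs.

\begin{lemma}\label{lma:basic}
  Let $t\geq1$.
  \begin{enumerate}[(i)]
  \item\label{b:trivial} $\cov_q(k+j,k,t)\leq\gauss{t+j}{t}<4q^{tj}$ for
    all $j\geq0$;
  \item\label{b:mono} $C_t/L_t\geq C_{t-1}/L_{t-1}\geq1$;
  \item\label{b:rec} $C_t\leq QC_{t-1}+\cov_q(v-1,k,t)$, and hence
    $C_t/Q^t\leq C_{t-1}/Q^{t-1}+4q^{-t}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{b:trivial} Take all $k$-subspaces through a fixed $a$-subspace.

  \eqref{b:mono} The blocks through a point $P$ induce a
  $(v-1,k-1,t-1)_q$ covering of $V/P$. Hence $[k]C_t\geq[v]C_{t-1}$,
  whereas $[k]L_t=[v]L_{t-1}$ and $C_0=L_0=1$.

  \eqref{b:rec} Take a $(v-1,k-1,t-1)_q$ covering of a hyperplane $H$.
  Replace each block by the $Q$ subspaces of dimension $k$ that contain
  it and do not lie in $H$. This covers all $t$-subspaces not contained
  in $H$. Now add a $(v-1,k,t)_q$ covering of $H$, and use
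  \eqref{b:trivial} with $j=b-1$.
\end{proof}

For $r=b$ and $s=a+b$ we have $L_t=\gauss{v}{r}/\gauss{s}{r}$. So
\eqref{b:mono} shows that the limit defining $\tau_q(s,r)$ exists, and
\begin{equation}\label{eq:tau}
  \tau_q(s,r)\gauss{s}{r}=\lim_{t\to\infty}C_t/L_t.
\end{equation}

\subsection{Puncturing Lifted Gabidulin Codes}

Let $Y$ be an $\F_q$-subspace of $\F_{q^n}$ with $\dim(Y)\geq t$. The
Gabidulin code $\mathcal{G}\subseteq\Hom(Y,\F_{q^n})$ consists of the
maps $y\mapsto\sum_{i=0}^{t-1}c_iy^{q^i}$ with $c_i\in\F_{q^n}$. A
nonzero polynomial of this form has at most $q^{t-1}$ roots, and
$\#\mathcal{G}=q^{nt}$. Therefore
\begin{equation}\label{eq:exact}
  \text{restriction $\mathcal{G}\to\Hom(T,\F_{q^n})$ is bijective for
    every $t$-subspace $T\subseteq Y$.}
\end{equation}
This is Delsarte's exact cover property \cite{delsarte}; cf.\
\cite[Sect.~2.4]{hkk}. The lifted code consists of the graphs of the
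maps in $\mathcal{G}$. The next lemma describes what happens when it is
punctured in $j$ hyperplanes.

\begin{lemma}\label{lma:punct}
  Let $\dim(Y)=k+j$ with $0\leq j\leq t$, and let $\dim(W)\geq k$. There
  is a set $\mathcal{D}$ of subspaces of $Y\oplus W$ with the following
  properties.
  \begin{enumerate}[(i)]
  \item\label{p:dim} Every $X\in\mathcal{D}$ is disjoint from $W$ and
    satisfies $k\leq\dim(X)\leq k+j$.
  \item\label{p:exact} Every $t$-subspace $T$ of $Y\oplus W$ disjoint
    from $W$ lies in a unique member $X(T)$ of $\mathcal{D}$.
  \item\label{p:mean} Let $T_0$ be a $t$-subspace of $Y$, and let $T$ be
    the graph of a uniformly random linear map $T_0\to W$. Then
    $\expect\bigl(q^{\dim X(T)-k}-1\bigr)=(q^j-1)q^{-a-j}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Identify $W\oplus\F_q^j$ with a field $\F_{q^n}$. Since
  $n\geq\dim(Y)$, there is a Gabidulin code
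  $\mathcal{G}\subseteq\Hom(Y,W\oplus\F_q^j)$. Write its elements as
  $g=(\phi,\xi)$ with $\phi\colon Y\to W$ and $\xi\colon Y\to\F_q^j$.
  Let $\mathcal{D}$ consist of the spaces
  \[
    X_g=\bigl\{(y,\phi(y));\,y\in Y,\ \xi(y)=0\bigr\},\qquad
    g\in\mathcal{G}.
  \]
  We have $\dim(X_g)=k+j-\rk(\xi)$, and \eqref{p:dim} follows. A
  $t$-subspace $T$ disjoint from $W$ is the graph of a unique linear map
  $\psi\colon T_0\to W$ with $T_0\subseteq Y$. It lies in $X_g$ if and
  only if $g|_{T_0}=(\psi,0)$. So \eqref{p:exact} follows from
  \eqref{eq:exact}.

  For \eqref{p:mean} we first show that the linear map
  $\mathcal{G}\to\Hom(Y,\F_q^j)$, $g\mapsto\xi$, is onto. Every linear
  form on $\Hom(Y,\F_q^j)$ can be written as
  $\xi\mapsto\sum_{i=1}^j\xi_i(y_i)$ with $y_i\in Y$. As $j\leq t$, it
  depends only on the restriction of $\xi$ to some $t$-subspace. By
  \eqref{eq:exact} all such restrictions occur. Hence a form that
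  vanishes on the image of $\mathcal{G}$ is zero.

  If $\psi$ is uniformly random, then $g$ is uniformly distributed on
  the subcode defined by $\xi|_{T_0}=0$. By surjectivity, $\xi$ is
  uniformly distributed on $\Hom(Y/T_0,\F_q^j)$. Now $q^{j-\rk(\xi)}-1$
  is the number of nonzero linear forms $\lambda$ on $\F_q^j$ with
  $\lambda\circ\xi=0$. Each of the $q^j-1$ candidates has this property
  with probability $q^{-\dim(Y/T_0)}=q^{-a-j}$.
\end{proof}

\subsection{Shortening Blocking Sets}

For lower bounds we use the dual view. Call a set $\mathcal{B}$ of
$b$-subspaces \emph{$t$-blocking} if every subspace of codimension $t$
in the ambient space contains a member of $\mathcal{B}$. In dimension
$v=t+a+b$, the minimum size of such a set is $C_t$. We call
$e(\mathcal{B})=\#\mathcal{B}-G_t$ the \emph{excess} of $\mathcal{B}$.
The \emph{degree} $\deg(P)$ of a point $P$ is the number of members
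through $P$.

For a hyperplane $H$, the \emph{shortened} set
$\mathcal{B}|_H=\{X\in\mathcal{B};X\subseteq H\}$ is $(t-1)$-blocking in
$H$. Its excess is taken with respect to $G_{t-1}$.

\begin{lemma}\label{lma:short}
  Let $\mathcal{B}$ be $t$-blocking with $t\geq1$ and excess $e$. Let
  $P$ be a point, and let $H$ be uniformly random among the hyperplanes
  not containing $P$. Then
  \begin{equation}\label{eq:short}
    \expect\,e(\mathcal{B}|_H)=\frac{e+1-\deg(P)}{Q}.
  \end{equation}
  Moreover $e\geq0$, all degrees are at most $e+1$, and
  $C_t-G_t\geq Q(C_{t-1}-G_{t-1})$.
\end{lemma}

\begin{proof}
  A subspace $R$ not containing $P$ lies in $H$ with probability
  $q^{-\dim(R)}$. Hence $\mathcal{B}|_H$ has on average
  $(\#\mathcal{B}-\deg(P))/Q$ members. Since $G_t=QG_{t-1}+1$, this is
  \eqref{eq:short}.

  A $0$-blocking set is nonempty, so by induction we may assume
  $e(\mathcal{B}|_H)\geq0$ for all $H$. Then \eqref{eq:short} gives
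  $\deg(P)\leq e+1$. The other two assertions follow by choosing $P$
  with $\deg(P)\geq1$.
\end{proof}

\subsection{A Second-Order Bound for the Excess}

A blocking set of excess $0$ consists of pairwise disjoint subspaces. We
need a quantitative form of this statement. As in
\cite[Sect.~2.5]{hkk}, overlaps are measured by the second binomial
moment of the degrees. We attach weights to the points in order to limit
the influence of very large degrees.

\begin{lemma}\label{lma:second}
  Let $b\geq2$ and $t\geq1$, and let $\mathcal{B}$ be $t$-blocking with
  excess $e$. Suppose that the weights $w(P)\in[0,1]$ satisfy
  $w(P)(\deg(P)-1)\leq Q$ for all points $P$. Then
  \[
    \Gamma(\mathcal{B}):=\sum_Pw(P)\deg(P)\bigl(\deg(P)-1\bigr)
    \leq24\,Q\,[b]\,(Q/q)^{t-1}e.
  \]
\end{lemma}

\begin{proof}
  Put $N=\#\mathcal{B}$, $\beta_t=Q[b](Q/q)^{t-1}$ and
  $\alpha_t=6\prod_{i=1}^{t-1}(1-2^{-i})^{-1}<24$. We prove
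  $\Gamma(\mathcal{B})\leq\alpha_t\beta_te$ by induction on $t$. From
  $\sum_P\deg(P)=N[b]$ and $\deg(P)\leq e+1$ we get
  \begin{equation}\label{eq:crude}
    \Gamma(\mathcal{B})\leq N[b]\min\{e,Q\}.
  \end{equation}
  For $t=1$ we have $N=Q+1+e\leq3\max\{e,Q\}$, and \eqref{eq:crude}
  gives $\Gamma(\mathcal{B})\leq3Q[b]e$.

  Now let $t\geq2$. We may assume $\Gamma(\mathcal{B})>6\beta_te$. Then
  \eqref{eq:crude} implies $e\geq1$ and $e/N<(Q/q)^{1-t}/6$. In
  particular, all degrees are at most $2e$. Choose a point $P$ with
  probability $\deg(P)/(N[b])$, and then a uniformly random hyperplane
  $H$ not containing $P$. By \eqref{eq:short},
  $\expect\,e(\mathcal{B}|_H)\leq e/Q$.

  Let $X,X'\in\mathcal{B}$ have a common point, so that $R=X+X'$ has
  dimension at most $2b-1$. Since $Q\geq4$, we have
  $[2b-1]/[b]\leq\frac43Q/q$. The probability that $P$ lies in $R$ is
  therefore at most
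  \[
    \frac{[2b-1]\cdot2e}{N[b]}<\frac49\,(Q/q)^{2-t}<2^{1-t}.
  \]
  Hence $X$ and $X'$ both lie in $H$ with probability at least
  $(1-2^{1-t})q/Q^2$.

  The number $\Gamma(\mathcal{B})$ is the sum, over all ordered pairs of
  distinct members, of the total weight of their common points.
  Shortening does not increase degrees, so the induction hypothesis
  applies to $\mathcal{B}|_H$ with the same weights. We conclude that
  \[
    (1-2^{1-t})\frac{q}{Q^2}\,\Gamma(\mathcal{B})
    \leq\expect\,\Gamma(\mathcal{B}|_H)
    \leq\alpha_{t-1}\beta_{t-1}\frac eQ,
  \]
  which is the assertion for $t$.
\end{proof}

\section{Results for General Parameter Sets}\label{sec:general}

We first treat the case where $a=k-t$ is large and then the case where
$b=v-k$ is large. Together they give \eqref{eq:main}. From now on
$0<t<k<v$.

\subsection{Large $k-t$}

A codeword of a lifted Gabidulin code is the kernel of a map
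$(x,y)\mapsto y-\sum_{i<t}c_ix^{q^i}$. These maps lie in a space of
dimension $t+1$ over the extension field. For a covering, any space of
maps of this dimension will do, provided that we subdivide the kernels
that are too large. The next theorem shows that the cost of doing so is
optimal up to a constant factor.

\begin{theorem}\label{thm:largea}
  \begin{enumerate}[(i)]
  \item\label{a:all} For all parameters,
    $G_t\leq\cov_q(v,k,t)\leq(1+18q^{-a-1})\,G_t$.
  \item\label{a:sharp} If $v<(t+1)b$, then
    \[
      \tfrac1{144}\,Q^tq^{-a-1}\leq\cov_q(v,k,t)-G_t\leq24\,Q^tq^{-a-1}.
    \]
  \end{enumerate}
\end{theorem}

Recall that $\cov_q(v,k,t)=G_t$ in the remaining case $v\geq(t+1)b$.

\begin{proof}
  \eqref{a:all} The lower bound is contained in Lemma~\ref{lma:short}.
  For the upper bound, choose $\F_q$-linear maps
  $f_0,\dots,f_t\colon V\to\F_Q$ independently and uniformly at random.
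  For $0\neq\lambda\in\F_Q^{t+1}$ put $f_\lambda=\sum_i\lambda_if_i$.
  The kernel of $f_\lambda$ depends only on the point $\F_Q\lambda$, and
  there are $G_t$ such points. For a $t$-subspace $T$, the condition
  $f_\lambda|_T=0$ amounts to $t$ homogeneous linear equations over
  $\F_Q$ in $t+1$ unknowns. Hence $T$ lies in one of the kernels.

  Each $f_\lambda$ is a uniformly random linear map. Its kernel has
  dimension $k+j$, where $j$ is the codimension of its image in $\F_Q$.
  A given value $j\geq1$ occurs with probability at most
  $\gauss{b}{j}q^{-jv}<4q^{-j(k+j)}$. Keep the kernels with $j=0$, and
  replace each of the others by a covering with fewer than $4q^{tj}$
  blocks, using Lemma~\ref{lma:basic}\eqref{b:trivial}. The expected
  number of blocks is at most
  \[
    G_t\Bigl(1+16\sum_{j\geq1}q^{-j(a+j)}\Bigr)\leq G_t(1+18q^{-a-1}),
  \]
  because the ratio of consecutive terms of the sum is at most $1/16$.

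  \eqref{a:sharp} The hypothesis says $a<t(b-1)$. Hence $b\geq2$ and
  $G_t\leq\frac43Q^t$, and the upper bound follows from \eqref{a:all}.

  By the last assertion of Lemma~\ref{lma:short}, it suffices to prove
  the lower bound for the least $t$ with $a<t(b-1)$. For this $t$, the
  number $c=(t+1)b-v=t(b-1)-a$ satisfies $1\leq c\leq b-1$. Let
  $\mathcal{B}$ be a $t$-blocking set in $V$ with $N$ members and excess
  $e$. The sum of all degrees is
  \[
    N[b]\geq G_t[b]=[(t+1)b]\geq q^c[v].
  \]
  So the points of degree greater than $q^c/2$ contribute at least half
  of this sum. These points satisfy
  $\deg(P)-1\geq\lfloor q^c/2\rfloor\geq q^c/3$.

  Put $w(P)=\min\{1,Q/(\deg(P)-1)\}$ if $\deg(P)\geq2$, and $w(P)=1$
  otherwise. Then
  \[
    \Gamma(\mathcal{B})=\sum_P\deg(P)\min\{\deg(P)-1,Q\}\geq N[b]\,q^c/6.
  \]
  Lemma~\ref{lma:second} and $N\geq Q^t$ now give
  $e\geq q^{c+t-1}/144$. Finally, $c+t-1=tb-a-1$.
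\end{proof}

\begin{remark}
  For $v=(t+1)b-1$, the usual Sch\"onheim-type bound
  $C_t\geq\lceil[v]C_{t-1}/[k]\rceil$ gives only an excess of $q$. By
  Theorem~\ref{thm:largea} the true order is $q^t$, for every $b\geq2$.
  For $b=2$ this agrees with the exact value in \cite{eisfeld-metsch}.
\end{remark}

\subsection{Large $v-k$}

When $a$ is small, a single lifted Gabidulin code misses a fraction of
about $q^{-a-1}$ of all $t$-subspaces, and Theorem~\ref{thm:largea}
leaves a constant factor open. We remove this factor by iterating
Lemma~\ref{lma:punct}. Note that the hypothesis of the next theorem does
not involve $t$.

\begin{theorem}\label{thm:largeb}
  Let $u$ be a positive integer with
  $b\geq u+\lceil u/(a+1)\rceil(a+u)$. Then
  \[
    L_t\leq C_t\leq(1+14q^{-u})\,L_t\qquad\text{for all $t\geq1$.}
  \]
\end{theorem}

\begin{proof}
  We first consider the case $t=u$, in which $k=a+u$. Put
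  $m=\lceil u/(a+1)\rceil$. Since $b-u\geq mk$, we can write
  \[
    V=U\oplus W,\qquad W=W_1\oplus\dots\oplus W_m,\qquad
    \dim(U)=k+u,\qquad\dim(W_i)\geq k.
  \]
  Let $V_i=U\oplus W_1\oplus\dots\oplus W_i$. Call a subspace
  \emph{transversal} if it is disjoint from $W$.

  For $0\leq i\leq m$ we construct a set $\mathcal{D}_i$ of transversal
  subspaces of $V_i$, of dimensions between $k$ and $k+u$, that covers
  every transversal $t$-subspace of $V_i$ exactly once. Start with
  $\mathcal{D}_0=\{U\}$. For $i\geq1$ apply Lemma~\ref{lma:punct} to
  $Y\oplus W_i$ for every $Y\in\mathcal{D}_{i-1}$, and let
  $\mathcal{D}_i$ be the union of the resulting sets. Its members
  project injectively into members of $\mathcal{D}_{i-1}$ and are thus
  transversal. A transversal $t$-subspace of $V_i$ projects onto a
  transversal $t$-subspace of $V_{i-1}$. Hence it lies in exactly one
  space $Y\oplus W_i$, and then in exactly one member of
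  $\mathcal{D}_i$.

  Let $T$ be a uniformly random transversal $t$-subspace of $V$. Let
  $T_i$ be its projection to $V_i$, and let $k+j_i$ be the dimension of
  the member of $\mathcal{D}_i$ containing $T_i$. Given $T_{i-1}$, the
  space $T_i$ is the graph of a uniformly random map $T_{i-1}\to W_i$.
  So Lemma~\ref{lma:punct}\eqref{p:mean} yields
  \[
    \expect(q^{j_1}-1)\leq q^{-a},\qquad
    \expect(q^{j_i}-1)\leq q^{-a-1}\,\expect(q^{j_{i-1}}-1).
  \]
  Therefore the probability $\varepsilon$ of the event $j_m>0$ satisfies
  \[
    \varepsilon\leq\frac{\expect(q^{j_m}-1)}{q-1}
    \leq\frac{q}{q-1}\,q^{-(a+1)m}\leq2q^{-u}.
  \]

  Keep the members of $\mathcal{D}_m$ of dimension $k$ as blocks. By
  Lemma~\ref{lma:basic}\eqref{b:trivial} and \eqref{eq:gauss}, a member
  of dimension $k+j>k$ has a covering with fewer than
  $4\gauss{k+j}{t}/\gauss{k}{t}$ blocks. Charge the blocks used for each
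  member equally to its $t$-subspaces. Then $T$ receives the charge
  $1/\gauss{k}{t}$ if $j_m=0$, and less than four times as much
  otherwise. So all transversal $t$-subspaces are covered by at most
  $(1+3\varepsilon)L_u\leq(1+6q^{-u})L_u$ blocks.

  Every other $t$-subspace lies in $T'\oplus W$ for some
  $(u-1)$-subspace $T'$ of $U$. There are
  $\gauss{k+u}{u-1}<4q^{(u-1)(k+1)}$ such spaces, each of dimension
  $b-1\geq k$. By Lemma~\ref{lma:basic}\eqref{b:trivial}, the number of
  blocks needed for all of them is at most
  \[
    4q^{(u-1)(k+1)}\cdot4q^{u(b-1-k)}=16\,Q^uq^{-k-1}\leq4q^{-u}L_u,
  \]
  where we have used $k\geq u+1$. Altogether $C_u/L_u\leq1+10q^{-u}$.

  For $t<u$ the theorem now follows from
  Lemma~\ref{lma:basic}\eqref{b:mono}. For $t>u$,
  Lemma~\ref{lma:basic}\eqref{b:rec} gives
  \[
    \frac{C_t}{Q^t}\leq\frac{C_u}{Q^u}+4\sum_{i>u}q^{-i}
    \leq\frac{C_u}{Q^u}+4q^{-u}.
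  \]
  Since $L_t/Q^t\geq L_u/Q^u\geq1$, we obtain
  $C_t/L_t\leq C_u/L_u+4q^{-u}\leq1+14q^{-u}$.
\end{proof}

\begin{remark}
  If $q$ and $a$ are fixed and no error term is wanted, the theorem of
  Blackburn and Etzion \cite{blackburn-etzion} can replace our
  construction in the case $t=u$. The last step of the proof is the
  recursion of Etzion and Vardy \cite{etzion-vardy}. What matters there
  is that its losses form a convergent series.
\end{remark}

\subsection{The Asymptotic Formula}

\begin{theorem}\label{thm:main}
  Let $q$ be a prime power and $0<t<k<v$. Put
  \[
    u=\left\lfloor\sqrt{\frac{(k-t)(v-t)}{6}}\right\rfloor,\qquad
    M=\frac{1-q^{-(t+1)(v-k)}}{1-q^{-(v-k)}}\cdot
    \frac{\gauss{v}{t}}{\gauss{k}{t}}.
  \]
  Then $(1-2q^{-u})M\leq\cov_q(v,k,t)\leq(1+18q^{-u})M$.
\end{theorem}

\begin{proof}
  We have $M=G_tL_t/Q^t\geq\max\{G_t,L_t\}$.

  Suppose first that $u\leq a+1$. The upper bound follows from
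  Theorem~\ref{thm:largea}\eqref{a:all}. By \eqref{eq:LG},
  \[
    \frac{C_t}{M}\geq\frac{G_t}{M}=\frac{Q^t}{L_t}
    \geq\prod_{i>a}(1-q^{-i})\geq1-2q^{-a-1}\geq1-2q^{-u}.
  \]

  Now suppose that $u>a+1$. Since
  $\lceil u/(a+1)\rceil\leq(a+u)/a$, we have
  \[
    a+u+\left\lceil\frac{u}{a+1}\right\rceil(a+u)
    \leq2a+3u+\frac{u^2}{a}\leq\frac{6u^2}{a}\leq a+b.
  \]
  Hence Theorem~\ref{thm:largeb} applies and gives the upper bound. As
  $b\geq u$, we also get
  $C_t/M\geq L_t/M=Q^t/G_t\geq1-Q^{-1}\geq1-q^{-u}$.
\end{proof}

\subsection{Tur\'an Densities}

The lower bound in the next theorem is obtained by carrying over de
Caen's second moment argument \cite{decaen} to subspaces. For $s=r+1$
this was done in \cite{etzion-vardy}.

\begin{theorem}\label{thm:turan}
  Let $1\leq r<s$ and $u=\lfloor\sqrt{s(s-r)/6}\rfloor$. Then
  \[
    \frac{1}{q^{s-r}\gauss{s-1}{r-1}}\leq\tau_q(s,r)
    \leq\frac{1+25q^{-u}}{q^{s-r}\gauss{s-1}{r-1}}.
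  \]
\end{theorem}

\begin{proof}
  By \eqref{eq:tau} and Theorem~\ref{thm:main},
  $\tau_q(s,r)(1-q^{-r})\gauss{s}{r}\leq1+18q^{-u}$. Moreover,
  \begin{equation}\label{eq:decaen}
    (1-q^{-r})\gauss{s}{r}=(1-q^{-s})\,q^{s-r}\gauss{s-1}{r-1}.
  \end{equation}
  Since $s\geq u+2$, we have $q^{-s}\leq q^{-u}/4$. The upper bound
  follows, because $(1+18x)/(1-x/4)\leq1+25x$ for $0\leq x\leq1$.

  For the lower bound choose, for each $v$, a set of $\tur_q(v,s,r)$
  subspaces of dimension $r$ such that every $s$-subspace contains one
  of them. Call a subspace \emph{free} if it contains none of them. Let
  $v\to\infty$ along a sequence on which the proportion of free
  $j$-subspaces tends to a limit $p_j$ for every $j\leq s$. Then
  $p_{r-1}=1$, $p_r=1-\tau_q(s,r)$ and $p_s=0$. Let $s'\leq s$ be the
  least index with $p_{s'}=0$, and let $r\leq j<s'$.

  Choose uniformly at random an ordered pair of $j$-subspaces meeting in
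  dimension $j-1$. Let $\sigma$ be the probability that both are free.
  Condition first on their intersection. It is free whenever one of the
  two spaces is, and given the intersection the two spaces are
  independent up to an error $o(1)$. Hence the Cauchy--Schwarz
  inequality gives $\sigma\geq p_j^2/p_{j-1}-o(1)$.

  Now condition on their sum $Z$. With probability $p_j-p_{j+1}+o(1)$,
  the first space is free and $Z$ is not. In this case $Z$ contains one
  of the chosen $r$-subspaces, which lies in $[j+1-r]$ of the $q[j]$
  other hyperplanes of $Z$. With $\gamma_j=[j+1-r]/(q[j])<1$ we obtain
  $\sigma\leq p_j-\gamma_j(p_j-p_{j+1})+o(1)$. Comparing the two
  estimates gives
  \[
    1-\frac{p_j}{p_{j-1}}\geq\gamma_j\left(1-\frac{p_{j+1}}{p_j}\right).
  \]
  Chaining these inequalities yields
  \[
    \tau_q(s,r)\geq\prod_{j=r}^{s'-1}\gamma_j\geq\prod_{j=r}^{s-1}\gamma_j
    =\frac{1}{q^{s-r}\gauss{s-1}{r-1}}.\qedhere
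  \]
\end{proof}

We can now say exactly how far the theorem of Blackburn and Etzion on
coverings extends.

\begin{corollary}
  Fix $q$, and let $k=k(v)$ and $t=t(v)$ be arbitrary functions with
  $0<t<k<v$. Then $\cov_q(v,k,t)\sim\gauss{v}{t}/\gauss{k}{t}$ for
  $v\to\infty$ if and only if $v-k\to\infty$.
\end{corollary}

\begin{proof}
  If $b\to\infty$, then $u\to\infty$ and $M/L_t\to1$ in
  Theorem~\ref{thm:main}. Otherwise there is a subsequence on which $b$
  is constant and $a$ either tends to infinity or is constant. In the
  first case Theorem~\ref{thm:main} gives
  $\liminf C_t/L_t\geq1+Q^{-1}$. In the second case $t\to\infty$. Then
  \eqref{eq:tau}, \eqref{eq:decaen} and Theorem~\ref{thm:turan} give
  $\lim C_t/L_t\geq(1-q^{-a-b})/(1-q^{-b})>1$.
\end{proof}

\section{Bounds for Small Parameters}\label{sec:special}

If $v$ is at least about half of $(t+1)b$, the random maps in the proof
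of Theorem~\ref{thm:largea} can be replaced by explicit ones. For this
we use a standard example of a scattered subspace; cf.\
\cite{blokhuis-lavrauw}.

\begin{theorem}\label{thm:explicit}
  If $c=(t+1)b-v$ satisfies $0\leq c\leq\lfloor(t+1)/2\rfloor b$, then
  \[
    \cov_q(v,k,t)\leq G_t+q\,[t]\,[c].
  \]
\end{theorem}

\begin{proof}
  Consider the vectors $(x_1,x_1^q,x_2,x_2^q,\dots)\in\F_Q^{t+1}$, with
  last coordinate $0$ if $t$ is even. They form an $\F_q$-space of
  dimension $\lfloor(t+1)/2\rfloor b$. Let $S$ be a $c$-subspace of it.
  If $x\neq0$ and $\mu x$ both lie in $S$, where $\mu\in\F_Q$, then
  $\mu^q=\mu$. Hence $S\cap\F_Q\lambda$ has dimension $1$ for exactly
  $[c]$ points $\F_Q\lambda$, and is zero for all other points.

  Let $V=S^\perp$ with respect to the form
  $\trace_{\F_Q/\F_q}\bigl(\sum_ix_iy_i\bigr)$, so that $\dim(V)=v$. Let
  $f_0,\dots,f_t\colon V\to\F_Q$ be the coordinate maps. The form
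  $\trace(\mu f_\lambda)$ vanishes on $V$ if and only if
  $\mu\lambda\in S$. So the kernel of $f_\lambda$ has dimension
  $k+\dim(S\cap\F_Q\lambda)$. As before, the $G_t$ kernels cover all
  $t$-subspaces. By Lemma~\ref{lma:basic}\eqref{b:trivial}, each of the
  $[c]$ kernels of dimension $k+1$ can be replaced by $[t+1]=1+q[t]$
  blocks.
\end{proof}

Table~\ref{tbl:small} lists some binary cases with $b=3$. The lower
bounds come from iterating $C_t\geq\lceil[v]C_{t-1}/[k]\rceil$. For
comparison we give the upper bounds obtained from the recursion of
\cite{etzion-vardy} (Lemma~\ref{lma:basic}\eqref{b:rec}), started from
the exact values for $v\geq(t+1)b$.

\begin{table}[htbp]
  \centering
  \(
  \begin{array}{|c||c|c|c|}
    \hline
    (v,k,t)&\text{lower bound}&\text{Theorem~\ref{thm:explicit}}
    &\text{recursion}\\\hline\hline
    (7,4,2)&77&91&93\\
    (8,5,2)&75&79&93\\
    (8,5,3)&634&795&843\\
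    (9,6,3)&609&683&829\\
    (10,7,3)&589&627&669\\\hline
  \end{array}
  \)\\[1ex]
  \caption{Bounds for $\cov_2(v,k,t)$}\label{tbl:small}
\end{table}

For fixed $q$ and $s>r\geq2$ our results bound $\tau_q(s,r)$ but do not
determine it. We also do not claim that the error term in
Theorem~\ref{thm:main} is best possible. The following exact problem may
be more accessible.

\begin{question}
  Is $\cov_q(v,k,t)=G_t+q[t]$ whenever $v=(t+1)b-1$? This holds for
  $t=1$ \cite{beutelspacher79} and for $b=2$ \cite{eisfeld-metsch}, and
  by Theorem~\ref{thm:largea} the term $q[t]$ is always correct up to an
  absolute constant factor.
\end{question}

\end{document}
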